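\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand\R{\mathbb{R}}
\renewcommand\P{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\Var{\operatorname{Var}}
\newcommand\eps{\varepsilon}
\newcommand\1{\mathbf{1}}
\newcommand\CB{\mathcal{B}}
\newcommand\CJ{\mathcal{J}}
\newcommand\CK{\mathcal{K}}
\newcommand\CS{\mathcal{S}}
\newcommand\br[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Optimal concentration of the number of real roots of random polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of real roots of a random orthogonal (in the bulk), trigonometric, Elliptic or Weyl polynomial deviates from its mean by $\eps M$ with probability at most $2\exp(-c\eps^2M)$, for all $0<\eps\le1$. Here $M=n$ for the first two models, where the coefficients are subgaussian, and $M=\sqrt n$ for the last two, where they only need a finite variance. For gaussian coefficients we prove matching lower bounds.
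\end{abstract}
\maketitle

\section{Introduction}

Let $\xi_0,\xi_1,\dots$ be iid copies of a real random variable $\xi$ with $\E\xi=0$ and $\E\xi^2=1$. We study the number $N_I$ of roots, in a real interval $I$, of
\[
F(x)=\sum_{j=0}^n\xi_jp_j(x).
\]
Roots are counted with multiplicity, and $N_I=0$ if $F\equiv0$. Four classical models will be considered.
\begin{itemize}
\item Orthogonal polynomials: the $p_j$ are the orthonormal polynomials of a measure $\mu$ on $\R$.
\item Trigonometric polynomials: $F(x)=\sum_{j=1}^n(\xi_{2j}\cos jx+\xi_{2j-1}\sin jx)$.
\item Elliptic polynomials: $p_j(x)=\binom nj^{1/2}x^j$.
\item Weyl polynomials: $p_j(x)=x^j/\sqrt{j!}$.
\end{itemize}

\subsection{The gaussian models}
For gaussian $\xi$, both the mean and the variance of the number of roots have order $n$ in the first two models \cite{LP,GW} and order $\sqrt n$ in the last two \cite{Dal,DV}. Thus the count behaves like a sum of $n$, respectively $\sqrt n$, independent bounded terms. For the Weyl model, Wang, Lu and Liu \cite{WLL} have recently proved a Berry--Esseen bound.

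\subsection{Universality}
The local statistics of the roots are asymptotically independent of the law of $\xi$ (see for instance \cite{TV}), but this does not determine the order of the variance. Aguirre, Nguyen and Wang \cite[Section 1]{ANW} asked whether, say for subgaussian $\xi$, the variance is $O(n)$ in the orthogonal model and $O(\sqrt n)$ in the Elliptic and Weyl models. For trigonometric polynomials, variance asymptotics were obtained in \cite{BCP,DNN}. For Weyl polynomials with subgaussian coefficients they were obtained in \cite{ANW2} on bulk intervals. Aguirre and Nguyen \cite{AN} extended them to the whole line for symmetric $\xi$, and proved a central limit theorem.

\section{Concentration of the statistics}

The comparison with independent sums also predicts gaussian tails. Exponential concentration was proved by Nazarov and Sodin \cite{NS} for nodal domains of random spherical harmonics, and by Basu, Dembo, Feldheim and Zeitouni \cite{BDFZ} for zeros of a class of stationary gaussian processes. For our models, the best bounds we know of are the following. Both hold for $n^{-c}\le\eps\le1$.

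\begin{theorem}[Nguyen--Zeitouni \cite{NgZ}]\label{thm:NgZ}
In the trigonometric model, if $\xi$ is bounded or satisfies a log-Sobolev inequality, then $\P(|N_{[0,2\pi]}-\E N_{[0,2\pi]}|\ge\eps n)\le\exp(-c'\eps^9n)$.
\end{theorem}

\begin{theorem}[Aguirre--Nguyen--Wang \cite{ANW}]\label{thm:ANW}
Let $\xi$ have a bounded density and satisfy a log-Sobolev inequality. For a class of orthogonal models and bulk intervals $I$,
\[
\P(|N_I-\E N_I|\ge\eps n)\le\exp(-\eps^Dn),
\]
and this also holds if $|\xi|$ is bounded away from $0$ and $\infty$. For the Elliptic and Weyl models and certain intervals $I$ of length of order $\sqrt n$,
\[
\P(|N_I-\E N_I|\ge\eps\sqrt n)\le\exp(-\eps^{D_1}\sqrt n/\log^{D_2}n).
\]
\end{theorem}

The optimal power of $\eps$, even for gaussian coefficients, is posed as an open problem in \cite[Section 2]{ANW}.

\subsection{New results}
We show that this power is $2$. We also remove the logarithms, the restriction on $\eps$, and the regularity assumptions on $\xi$. Recall that $\xi$ is subgaussian if $\E e^{c\xi^2}<\infty$ for some $c>0$.

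\begin{theorem}[Orthogonal and trigonometric polynomials]\label{thm:O}
Let $\xi$ be subgaussian. Let $\mu$ be a finite compactly supported measure which on $[a',b']$ is absolutely continuous, with density bounded away from $0$ and $\infty$. Assume that $\sup_j\|p_j\|_{L^\infty[a',b']}<\infty$, and let $[a,b]\subset(a',b')$. Then there is $c>0$ such that for all $n\ge1$, all intervals $I\subset[a,b]$ and all $t>0$,
\[
\P(|N_I-\E N_I|\ge t)\le2\exp(-ct^2/n).
\]
The same bound holds in the trigonometric model for all intervals $I\subset[0,2\pi]$.
\end{theorem}

This covers every measure considered in \cite{ANW}, in particular the Jacobi weights.

\begin{theorem}[Elliptic and Weyl polynomials]\label{thm:EW}
Let $\xi$ be any random variable of mean zero and variance one. There is $c>0$, depending only on its law, such that in the Elliptic and Weyl models, for all $n\ge1$, all intervals $I$ (including $I=\R$) and all $t>0$,
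\[
\P(|N_I-\E N_I|\ge t)\le2\exp\big(-c\min\{t^2/\sqrt n,\,t\}\big).
\]
\end{theorem}

Integrating in $t$ answers the variance question of \cite{ANW}.

\begin{corollary}
We have $\Var N_I=O(n)$ in Theorem \ref{thm:O} and $\Var N_I=O(\sqrt n)$ in Theorem \ref{thm:EW}.
\end{corollary}

The quadratic exponents are sharp up to the constant.

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $\xi$ be gaussian. Take $(N,M)=(N_\R,\sqrt n)$ in the Elliptic and Weyl models, $(N,M)=(N_{[0,2\pi]},n)$ in the trigonometric model, and $(N,M)=(N_{[a,b]},n)$ in the setting of Theorem \ref{thm:O}. In the last case assume also, as in \cite{ANW}, that $\mu$ is regular in the sense of Stahl, Totik and Ullman and has continuous density on $[a',b']$. Then for large $n$, for $\sqrt M\le t\le cM$, and for either sign,
\[
\P\big(\pm(N-\E N)\ge t\big)\ge\exp(-Ct^2/M).
\]
\end{theorem}

\subsection{Further remarks}
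First, the linear term in Theorem \ref{thm:EW} cannot be improved in general. If $\P(\xi=0)=q>0$, the origin is a root of multiplicity $t\le n$ with probability $q^t(1-q)$.

Second, subgaussianity is necessary for the trigonometric bound. At the $2n$ points $\pi k/n$ the term $\xi_{2n}\cos nx$ alternates in sign, and the rest of $F$ has variance at most $n$. With probability at least $1/2$, the rest exceeds $10\sqrt n$ in modulus at no more than $n/25$ of these points. If in addition $|\xi_{2n}|>10\sqrt n$, there are at least $1.9n$ roots, whereas the mean is $(2/\sqrt3+o(1))n$ by \cite{Fl}. So the bound of Theorem \ref{thm:O} forces $\P(|\xi|>10\sqrt n)\le4e^{-c'n}$ for all large $n$.

We do not treat the edges of the support in the orthogonal model, nor the central limit problem raised in \cite{ANW}.

\medskip
{\bf Notations.} We write $X\ll Y$ or $X=O(Y)$ for $|X|\le CY$, and $X\asymp Y$ for $X\ll Y\ll X$. Constants $c,C>0$ may change from line to line and may depend on the law of $\xi$ and on fixed parameters. We put $\|Y\|_p=(\E|Y|^p)^{1/p}$ and $\br y=(1+|y|^2)^{1/2}$. Since $N_I\ll n$, we may always assume that $n$ is large.

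\section{Supporting ingredients and proof methods}

\subsection{Concentration}
We use two standard facts. If $Y\ge0$ and $\E e^{cY}\le e^B$, then $\|Y\|_p\ll B+p$. Next, suppose that $|Y_k|\le B$ and $\P(Y_k\ne0)\le q$ for $1\le k\le M$, and that the $Y_k$ in each residue class modulo $d$ are independent. Bernstein's inequality, applied to each class, gives
\begin{equation}\label{eq:Bern}
\Big\|\sum_k(Y_k-\E Y_k)\Big\|_p\ll dB(\sqrt{pMq}+p).
\end{equation}
The following lemma lets us choose the centering separately for each $p$.

\begin{lemma}\label{lem:center}
Let $M\ge1$. Suppose that for each even $p\ge p_0$ there is a number $y_p$ with
\begin{equation}\label{eq:goal}
\P\big(|Y-y_p|>C(\sqrt{pM}+p)\big)\le Ce^{-cp}.
\end{equation}
Then $\P(|Y-\E Y|\ge t)\le2\exp(-c'\min\{t^2/M,t\})$ for all $t>0$, where $c'=c'(c,C,p_0)>0$.
\end{lemma}

\begin{proof}
Once $Ce^{-cp}<1/2$, a median of $Y$ lies within $C(\sqrt{pM}+p)$ of $y_p$. So \eqref{eq:goal} holds, with a larger $C$, around the median. By integration the mean is within $O(\sqrt M)$ of the median. Decreasing $c'$ makes the prefactor $2$.
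\end{proof}

\subsection{Anti-concentration}
We need a version of the lacunary small ball estimate of Tao and Vu \cite[Lemma 9.2]{TV}.

\begin{lemma}\label{lem:lac}
Let $\xi_j$ be independent with $\P(\alpha\le|\xi_j-\xi_j'|\le\beta)\ge q$, where $\xi_j'$ is an independent copy of $\xi_j$ and $\alpha,\beta,q>0$ are fixed. Suppose that $\lfloor\log|a_j|\rfloor$ takes at least $m$ values over the indices with $|a_j|\ge u>0$. Then $\sup_z\P(|\sum_ja_j\xi_j-z|\le u)\ll e^{-cm}$.
\end{lemma}

\begin{proof}
For a large constant $\Lambda$, select $m'\ge cm-O(1)$ indices along which $|a_j|$ grows by factors at least $\Lambda$, starting above $\Lambda u$. Condition on the other variables. Generate each selected $\xi_j$ by a fair choice between two independent copies, and call $j$ good if these differ by an amount in $[\alpha,\beta]$. Different choices at the good indices give sums at least $\alpha\Lambda u/2>2u$ apart. So the probability is at most $\E2^{-\#\{\text{good }j\}}\le(1-q/2)^{m'}$.
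\end{proof}

\subsection{Proof methods}
Theorems \ref{thm:NgZ} and \ref{thm:ANW} follow \cite{NS} in applying isoperimetry at a single scale, which depends on $\eps$. We instead expand $N_I$ over a sequence of scales, and show that the fluctuations at these scales are summable.

For Theorem \ref{thm:O} the scale is the smoothing parameter in Kac's formula. The difference between two consecutive scales oscillates, and we exploit this through Chatterjee's method of exchangeable pairs \cite{Ch}. The same tool controls the set on which $F$ and $F'$ are both small.

For Theorem \ref{thm:EW} the scale is the number of coefficients retained near a given point. Such a localization goes back to \cite{NSV}, and finite-range approximations are used in \cite{AN,WLL} for normal approximation. To reach exponentially small probabilities we add a joint overcrowding estimate and an estimate for the Weyl roots beyond $\sqrt n$.

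\section{Orthogonal polynomials: proof of Theorem \ref{thm:O}}

We prove a more general statement.

\begin{theorem}\label{thm:gen}
Fix $K\ge1$ and a subgaussian $\xi$. Let $\Omega$ be an interval with $1/K\le|\Omega|\le2\pi$. Let $(f_i)$ be a family of at most $Kn$ real trigonometric polynomials of degree at most $n$, such that $|f_i|\le K$ and, for all real $a_i,\alpha,\beta$,
\begin{equation}\label{eq:hyp}
\int_0^{2\pi}\Big(\sum_ia_if_i\Big)^2\le K\sum_ia_i^2,\qquad
\sum_i\Big(\alpha f_i+\frac\beta nf_i'\Big)^2\ge\frac nK(\alpha^2+\beta^2)\ \text{ on }\Omega.
\end{equation}
Then for every interval $I\subset\Omega$, the number $N_I$ of roots of $\sum\xi_if_i$ satisfies $\P(|N_I-\E N_I|\ge t)\le2e^{-ct^2/n}$.
\end{theorem}

\subsection{Properties of orthogonal polynomials}
The trigonometric model clearly satisfies these hypotheses. In the orthogonal model write $[a',b']=[x_*-\rho,x_*+\rho]$, put $f_j(\theta)=\sin\theta\,p_j(x_*+\rho\cos\theta)$, and let $\Omega\subset(0,\pi)$ correspond to $[a,b]$. The $f_j$ are uniformly bounded and have degree at most $n+1$. The first part of \eqref{eq:hyp} follows from orthonormality and the lower bound on the density.

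On $\Omega$, the vectors $(f_j,f_j'/n)$ and $(p_j,p_j'/n)$ are related by a matrix that does not depend on $j$ and has bounded inverse. So it suffices to check the second part for the $p_j$, at a point $x_0\in[a,b]$ and with $\alpha^2+\beta^2=1$. Let $k\in[n/4,n/2]$ be odd, let $T_k$ be the Chebyshev polynomial, and put
\[
P(x)=\Big(\frac{T_k(v)}{kv}\Big)^2\big(\alpha+\beta n(x-x_0)\big),\qquad v=\frac{x-x_0}{\operatorname{diam}\operatorname{supp}\mu}.
\]
Then $\deg P\le n$, $P(x_0)=\alpha$ and $P'(x_0)=\beta n$. Moreover $|P(x)|\ll\br{n(x-x_0)}^{-1}$ on the support, so that $\int P^2d\mu\ll1/n$. Expanding $P$ in the $p_j$ and using Cauchy--Schwarz, we get
\[
1=\Big(\alpha P(x_0)+\frac\beta nP'(x_0)\Big)^2\ll\frac1n\sum_{j=0}^n\Big(\alpha p_j(x_0)+\frac\beta np_j'(x_0)\Big)^2.
\]
Thus Theorem \ref{thm:O} follows from Theorem \ref{thm:gen}.

\subsection{Setup and large values}
Since $N_I\le4n$, it suffices to prove \eqref{eq:goal} with $M=n$ for even $p\in[p_0,\eps_0^2n]$, where $p_0$ is a large and $\eps_0$ a small constant. Put
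\[
\eps=\sqrt{p/n},\qquad L=\lceil\log(1/\eps)\rceil.
\]
The error we can afford is $O(\eps n)$. Note that $\eps n=p/\eps$, so $pL^m\ll\eps n$ for every fixed $m$.

Rescale by setting $\phi_i(x)=n^{-1/2}f_i(x/n)$, $F=\sum\xi_i\phi_i$ and $J_0=n\Omega$. Unmarked integrals and $L^q$ norms are taken over an arbitrary interval $J\subset J_0$. Bernstein's inequalities for trigonometric polynomials and duality give, for all $j\ge0$,
\begin{equation}\label{eq:Bessel}
|\phi_i^{(j)}|\le\frac K{\sqrt n},\qquad
\int_0^{2\pi n}\Big(\sum_ia_i\phi_i^{(j)}\Big)^2\le K\sum_ia_i^2,\qquad
\sum_i\Big(\int g\phi_i^{(j)}\Big)^2\le K\int g^2.
\end{equation}

Fix $B_0$ such that $\xi$ conditioned on $|\xi|\le B_0$ is not constant, and let $\bar\xi$ be the conditional mean. If $|\xi_i|\le B_0$, let $\xi_i'$ be a fresh sample of this conditional law. Otherwise let $\xi_i'=\xi_i$. The pair $(\xi_i,\xi_i')$ is exchangeable and $t_i=\xi_i'-\xi_i$ is bounded. Put
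\[
\tau=\E t_i^2>0,\qquad\eta_i=\E(t_i\mid\xi_i)=(\bar\xi-\xi_i)\1_{|\xi_i|\le B_0},\qquad\tilde F=\sum_i\eta_i\phi_i.
\]
We work with the process
\[
X=(F,F',F'',F''',\tilde F,\tilde F')\in\R^6,
\]
which is linear in the independent centered subgaussian vectors $z_i=(\xi_i,\eta_i)$. For a function $h(x,y)$ of $x\in J$ and $y\in\R^6$, we abbreviate $\int h(x,X(x))\,dx$ to $\int h(X)$. The symbols $\nabla$ and $\partial_b$ act on $y$.

Let $I_k=[k,k+1)$ run over the unit intervals meeting $J_0$, and put $I_k^*=[k-1,k+2]$ and $Q_k=\sup_{I_k^*}|X|^2$.

\begin{lemma}\label{lem:large}
For $u\ge0$, $q\ge1$ and fixed $m\ge1$,
\[
\Big\|\sum_kQ_k\1_{Q_k>u^2}\Big\|_q\ll ne^{-cu^2}+q,\qquad
\Big\|\int\min(\br X,L)^m\Big\|_q\ll n+qL^m.
\]
\end{lemma}

\begin{proof}
We have $Q_k\ll\int_{I_k^*}(|X|^2+|X'|^2)$. By \eqref{eq:Bessel}, for any set $S$ the sum $\sum_{k\in S}Q_k$ is at most $|Az|^2$, for a matrix $A$ with $\|A\|_{\rm op}\ll1$ and $\|A\|_{\rm HS}^2\ll|S|$. With $g$ a standard gaussian vector and $c$ small,
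\[
\E e^{2c|Az|^2}=\E e^{2\sqrt c\,g\cdot Az}\le\E e^{Cc|A^Tg|^2}\le e^{C|S|}.
\]
Now bound $\exp(c\sum Q_k\1_{Q_k>u^2})$ by $\prod_k(1+e^{2cQ_k-cu^2})$ and expand the product. The expectation is at most $\exp(Cne^{-cu^2})$, which proves the first claim. The second follows because the integral is $O(n+\sum_{u=1}^Lu^{m-1}\#\{k:Q_k>u^2\})$.
\end{proof}

We will use the weights $w_m(y)=\br y^me^{-\br y/L}$. They satisfy $|\nabla^jw_m|\ll w_m\ll\min(\br y,L)^m$, and hence $\|\int w_m(X)\|_p\ll n$.

\subsection{Smooth statistics}

\begin{lemma}\label{lem:smooth}
Fix $m\ge1$. Suppose that $h(x,\cdot)$ is supported in $|y|\le2L$ and that $|\nabla^jh|\ll\br y^m$ for $j\le2$. Then $G=\int h(X)$ satisfies $\P(|G-\E G|>C\eps n)\le2e^{-p}$.
\end{lemma}

\begin{proof}
It suffices to show that $|\E(G\mid\mathcal A)-\E G|\ll\eps n$ whenever $\P(\mathcal A)\ge e^{-p}$. Write $X=X_z=\sum A_i(x)z_i$, and regard $G$ as a function of $z$.

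We use Marton's coupling \cite{Ma}. Let $z^*$ have the law of $z$ given $\mathcal A$. Generate the pairs $(z_i^*,z_i)$ in turn, by a maximal coupling of the conditional law $\nu_i^*$ of $z_i^*$ given its predecessors with the law $\nu$ of $z_i$. Let $\kappa_i$ be the relative entropy of $\nu_i^*$ with respect to $\nu$. By the chain rule, $\sum\E\kappa_i\le p$. With $d_i=z_i^*-z_i$, and with $\E_i$ the expectation given the first $i-1$ pairs, we claim that
\begin{equation}\label{eq:Pinsker}
\E_i|d_i|^2\ll\sqrt{\kappa_i}+\kappa_i,\qquad\E_i\br{z_i}^{m+1}|d_i|\ll\sqrt{\kappa_i}.
\end{equation}
The first bound is the case $\varphi=c|\cdot|^2$ of the weighted Pinsker inequality \cite[Theorem 2.1]{BV}, which states that $\int\varphi\,d|\nu_i^*-\nu|\le(\frac32+\log\int e^{2\varphi}d\nu)(\sqrt{\kappa_i}+\kappa_i/2)$ for $\varphi\ge0$. For the second, let $f=d\nu_i^*/d\nu$. Since $(1-f)_+^2\le2(f\log f-f+1)$,
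\[
\E_i\br{z_i}^{2m+2}\1_{d_i\ne0}\ll\|(1-f)_+\|_{L^2(\nu)}\ll\min(1,\sqrt{\kappa_i}).
\]
Combining this with the first bound by Cauchy--Schwarz proves \eqref{eq:Pinsker}.

Now expand $G(z^*)$ around $z$. Let $z^{(i)}$ be $z$ with $z_i$ replaced by $0$. Then
\[
|\nabla_{z_i}G(z)-\nabla_{z_i}G(z^{(i)})|\ll\br{z_i}^{m+1}\,n^{-1}\int\br{X_{z^{(i)}}}^m.
\]
Hence $|\nabla_{z_i}G(z)|\le T_i\br{z_i}^{m+1}$, where $T_i$ is a function of $z^{(i)}$. By \eqref{eq:Bessel} we can arrange that $\sum\E T_i^2\ll n+\E\int|\nabla h(X)|^2\ll n$. The variables $(z_j)_{j>i}$ are independent of the first $i$ pairs. So by \eqref{eq:Pinsker} the linear term has expectation $O(\sum\E T_i\sqrt{\kappa_i})=O(\eps n)$.

The Taylor remainder is $O(\int\min\{W|\Delta|^2,L^m|\Delta|\})$, where
\[
\Delta=\sum_iA_id_i,\qquad W=\min(\br{X_z},L)^m+\min(\br{X_{z^*}},L)^m.
\]
Write $\Delta=\Delta_1+\Delta_2$ with $\Delta_1=\sum A_i\E_id_i$. By \eqref{eq:Bessel} and \eqref{eq:Pinsker}, $\E\|\Delta_1\|_{L^2}^2\ll p$. The sum $\Delta_2$ is a martingale, and the second derivative of $\|\cdot\|_{L^4}^2$ in a direction $g$ is at most $6\|g\|_{L^4}^2$. Therefore
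\[
\E\|\Delta_2\|_{L^4}^2\ll n^{-1/2}\sum_i\E|d_i|^2\ll\eps\sqrt n.
\]
On the event $\int W^2\le Cn$ the remainder is $O(L^m\|\Delta_1\|_{L^2}^2+\sqrt n\|\Delta_2\|_{L^4}^2)$, which has expectation $O(\eps n)$. By Lemma \ref{lem:large} with $q=\eps n$, the complementary event has probability at most $2e^{p-\eps n}\ll\eps^4$. It contributes $O(L^m\eps^2(n\E\|\Delta\|_{L^2}^2)^{1/2})=O(\eps n)$.
\end{proof}

\subsection{Oscillating statistics}
Replacing $\xi_i$ by $\xi_i'$ changes $\eta_i$ by $-t_i$. So it changes $X$ by $t_iv_i$, where
\[
v_i=(\phi_i,\phi_i',\phi_i'',\phi_i''',-\phi_i,-\phi_i').
\]
We take $p_0$ so large that $|t_iv_i|\le\eps$. The covariance matrix $\Gamma(x)$ of $(F(x),F'(x))$ has bounded inverse on $J_0$ by \eqref{eq:hyp}. For $b\in\{1,2\}$ let $u_i$ be the $b$-th coordinate of $\Gamma^{-1}(\phi_i,\phi_i')^T$, and define
\[
\CS_bH=\nabla H\cdot\sum_iu_iv_i+\frac2\tau\big(\Gamma^{-1}(y_5,y_6)^T\big)_b\,H.
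\]
The vector $\sum u_iv_i$ is bounded, and its first two coordinates form the $b$-th basis vector of $\R^2$. Consequently
\begin{equation}\label{eq:product}
\CS_b(\Phi w)=(\partial_b\Phi)w+\Phi\,\CS_bw\qquad\text{whenever }\Phi=\Phi(y_1,y_2).
\end{equation}
The next estimate is the key step.

\begin{proposition}\label{prop:Stein}
Let $\eps\le\delta\le1$ and let $\omega\ge0$ be a bounded function on $\R^6$. Suppose that $H(x,\cdot)$ is smooth and
\[
(1+\delta\br{y'})\,|\nabla^jH(x,y')|\le\delta^{1-j}\omega(y)\qquad(0\le j\le3,\ |y'-y|\le\eps).
\]
If $V_1=\int\omega(X)$ and $V_2=\int\omega(X)^2$ satisfy $\|V_1\|_p\le s\delta n$ and $\|V_2\|_p\le\sigma^2n$, then
\[
\Big\|\int\CS_bH(X)\Big\|_p\ll\eps n\big(\sigma+\sqrt{\sigma s}+s(\eps/\delta)^{1/3}\big).
\]
\end{proposition}

\begin{proof}
Let $G=\int\CS_bH(X)$ and $U_i=\int u_iH(X)$. A superscript $i$ means that $\xi_i$ is replaced by $\xi_i'$, and $\E'$ is the expectation given all the $\xi_j$. We compare $G$ with
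\[
Z=\tau^{-1}\sum_i\E'\big[t_i(U_i+U_i^i)\big].
\]
Taylor expansion of $U_i^i$ to second order gives
\[
Z=G+\int\nabla H(X)\cdot Y_1+\frac1{2\tau\sqrt n}\int\nabla^2H(X)\cdot Y_2+O\Big(\frac{V_1}{n\delta^2}\Big),
\]
where
\[
Y_1=\sum_i(\tau^{-1}\E't_i^2-1)u_iv_i,\qquad Y_2=\sqrt n\sum_i(\E't_i^3)\,u_i\,v_i\otimes v_i.
\]
By exchangeability, $\E t_i^3=0$. Thus $Y_1$ and $Y_2$ are sums of $O(n)$ independent centered functions, each of $L^2$ norm $O(n^{-1/2})$. The bounded differences inequality gives $\big\|\|Y_j\|_{L^2}\big\|_{2p}\ll\sqrt p$. Since $\delta\ge\eps\ge n^{-1/2}$, Cauchy--Schwarz yields
\begin{equation}\label{eq:ZG}
\|Z-G\|_p\ll\eps n\sigma+s/\delta\le\eps n(\sigma+s\eps/\delta).
\end{equation}

Exchangeability also gives
\[
\E ZG^{p-1}=\tau^{-1}\sum_i\E\,t_iU_i\big(G^{p-1}-(G^i)^{p-1}\big).
\]
Put $D_i=|G-G^i|$ and $M_i=\max(|G|,|G^i|)$. The last bracket is at most $pD_iM_i^{p-2}$ in modulus. If $pD_i\le M_i$, then $M_i^{p-2}\le e|G|^{p-2}$. On the event that $pD_i>M_i$ and $|G^i|>|G|$, we exchange $\xi_i$ and $\xi_i'$. This gives
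\begin{equation}\label{eq:pair}
|\E ZG^{p-1}|\ll p\,\E|G|^{p-2}\sum_i\Big(|U_i|D_i+|U_i^i-U_i|\,D_i\1_{pD_i>|G|}\Big).
\end{equation}

The hypothesis implies $|\nabla^j\CS_bH(x,y')|\ll\delta^{-j}\omega(y)$ for $j\le2$. By Taylor expansion and \eqref{eq:Bessel} we have $D_i\le g_i+\beta$, where $g_i=C|\int\nabla\CS_bH(X)\cdot v_i|$, and
\[
\sum_ig_i^2\ll\frac{V_2}{\delta^2},\qquad\beta\ll\frac{V_1}{n\delta^2},\qquad\sum_iU_i^2\ll\delta^2V_2,\qquad|U_i^i-U_i|\ll\frac{V_1}n.
\]
Considering the cases $g_i\ge\beta$ and $g_i<\beta$, we see that $D_i\1_{pD_i>|G|}\le2g_i+4p\beta^2/|G|$. So \eqref{eq:pair} is
\[
\ll p\,\E|G|^{p-2}\Big(V_2+\frac{V_1\sqrt{V_2}}{\delta\sqrt n}\Big)+p^2\,\E|G|^{p-3}\frac{V_1^3}{n^2\delta^4}.
\]
Let $\gamma=\|G\|_p$, which is finite. As $p$ is even, H\"older's inequality gives
\[
\gamma^p\ll\gamma^{p-1}\|Z-G\|_p+\gamma^{p-2}(\eps n)^2(\sigma^2+\sigma s)+\gamma^{p-3}(\eps n)^3s^3\eps/\delta.
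\]
One of the three terms on the right is $\gg\gamma^p$, and the claim follows from \eqref{eq:ZG}.
\end{proof}

\subsection{Repulsion}
The following replaces the bounds on exceptional polynomials in \cite{NS,NgZ,ANW}.

\begin{lemma}\label{lem:rep}
Fix $m\ge1$. Let $\delta,r$ be powers of two with $\eps\le\delta\le r\le1$ and $r\ge\eps^{2/3}$. Then
\[
\Big\|\int\1_{|F|\le9\delta,\ |F'|\le9r}\;w_m(X)\Big\|_p\ll\delta rn.
\]
\end{lemma}

\begin{proof}
Write $w=w_m$, $\chi=1/\cosh$ and $\chi_a=a^{-1}\chi(\cdot/a)$. For dyadic $a\in[\delta,1]$ put
\[
k_a(y)=\chi_a(y_1)\chi_{\max(a,r)}(y_2),\qquad T_a=1+\frac1n\Big\|\int(k_aw)(X)\Big\|_p.
\]
We know that $T_1\ll1$, and it suffices to show that $T_\delta\ll1$.

The function $\Theta(u)=\int_{u/2}^u\chi$ satisfies $\Theta'=\chi-\chi_2$ and $|\Theta^{(j)}|\ll\chi_2$. For $a\le1/2$ let
\[
\Phi_1=\Theta(y_1/a)\chi_{\max(a,r)}(y_2),\qquad\Phi_2=\1_{a\ge r}\,\chi_{2a}(y_1)\Theta(y_2/a).
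\]
Then $k_a-k_{2a}=\partial_1\Phi_1+\partial_2\Phi_2$ and $|\nabla^j\Phi_b|\ll a^{1-j}k_{2a}$. By \eqref{eq:product},
\[
(k_a-k_{2a})w=\CS_1(\Phi_1w)+\CS_2(\Phi_2w)+O(a\br yk_{2a}w).
\]
Since $k_{2a}\le a^{-2}$, we have $a\br yk_{2a}\le\sqrt a\,k_{2a}+a\br y^5$. So the integral of the last term has $p$-norm $O(\sqrt a\,nT_{2a})$.

To the first two terms we apply Proposition \ref{prop:Stein} at scale $a$, with $\omega=C(1+a\br y)k_{2a}w$. By the preceding estimate we may take $s\ll T_{2a}/a$. As $\omega\ll L^{m+1}/(ar)\ll1/(a\eps)$, we may take $\sigma^2\ll T_{2a}/(a\eps)$. Therefore
\[
T_a\le T_{2a}\big(1+C\sqrt a+C\sqrt{\eps/a}\big).
\]
The product of these factors over dyadic $a\in[\eps,1]$ is bounded.
\end{proof}

\subsection{The smoothed Kac formula}
Fix an even $\psi\in C_c^\infty(-1,1)$ with integral one and with vanishing moments of orders $1,\dots,6$. Let $\psi_a=a^{-1}\psi(\cdot/a)$ and $\varsigma(u)=2\int_0^u\psi$, so that $\varsigma(u)=\operatorname{sgn}u$ for $|u|\ge1$. Define
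\[
N^{(j)}=\int\psi_{8^{-j}}(F)\,F'\,\varsigma(4^jF'),
\]
and choose $j_*$ with $\eps\le8^{-j_*}<8\eps$. We will integrate by parts to make this integrand less singular, an idea also used in \cite{AP}.

\begin{lemma}\label{lem:scales}
There is a function $h$ as in Lemma \ref{lem:smooth}, with $m=6$, such that $\|N^{(j_*)}-\int h(X)\|_p\ll\eps n$.
\end{lemma}

\begin{proof}
Put $\alpha(u)=\int_{-\infty}^u(\psi-\psi_8)$ and $\beta(u)=u(\varsigma(u)-\varsigma(u/4))$. Their moments of orders $0,\dots,4$ vanish. Hence $\alpha=A^{(5)}$ and $\beta=B^{(5)}$ for smooth $A,B$ supported in $[-8,8]$.

Let $1\le j\le j_*$, $\delta=8^{-j}$ and $r=4^{-j}=\delta^{2/3}$. Then
\[
N^{(j)}-N^{(j-1)}=\int\big(\alpha(F/\delta)\big)'\varsigma(F'/r)+\int r\,\psi_{8\delta}(F)\beta(F'/r).
\]
After integrating the first term by parts, this becomes
\begin{equation}\label{eq:diff}
\int(\partial_1^5\Phi_1)(X)\,F''+\int(\partial_2^5\Phi_2)(X)+O(1),
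\end{equation}
where $\Phi_1=-2\delta^5A(y_1/\delta)\psi_r(y_2)$ and $\Phi_2=r^6\psi_{8\delta}(y_1)B(y_2/r)$. The choice $r=\delta^{2/3}$ gives, for both values of $b$,
\begin{equation}\label{eq:Phi}
|\nabla^l\partial_b^k\Phi_b|\ll\delta^{1/3-l}\quad(k\le4,\ l\le3),\qquad|\nabla^l\Phi_b|\ll\delta\quad(l\le2).
\end{equation}

Let $\vartheta(y)=\vartheta_0(y/L)$, where $\vartheta_0$ is a fixed smooth cutoff equal to one for $|y|\le1$ and to zero for $|y|\ge2$. Insert $\vartheta(X)$ into $N^{(0)}$ and into \eqref{eq:diff} for each $j$. Together with the boundary terms, this costs $O(L+\eps^{-2/3}\sum Q_k\1_{Q_k>L^2})$. By Lemma \ref{lem:large}, the cost has $p$-norm $O(\eps n)$.

The integrands in \eqref{eq:diff} now have the form $(\partial_b^5\Phi_b)w$, with $w=y_3\vartheta$ or $w=\vartheta$. By \eqref{eq:product},
\[
(\partial_b^5\Phi_b)w=\CS_bH-\Phi_b\,\CS_b^5w,\qquad H=\sum_{k=0}^4(-1)^k(\partial_b^{4-k}\Phi_b)\,\CS_b^kw.
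\]
The function $\CS_b^kw$ and its derivatives are $O(\br y^{k+1}\1_{|y|\le2L})$. So by \eqref{eq:Phi}, Proposition \ref{prop:Stein} applies to $H$ with $\omega=C\delta^{-2/3}\1_{|y_1|\le9\delta,\,|y_2|\le9r}\,w_6$. Lemma \ref{lem:rep} allows $s\ll1$ and $\sigma\ll\delta^{1/6}$, whence
\[
\Big\|\int\CS_bH(X)\Big\|_p\ll\eps n\big(\delta^{1/12}+(\eps/\delta)^{1/3}\big).
\]
These bounds sum over $j$ to $O(\eps n)$. Let $h$ be the sum of $\psi(y_1)y_2\varsigma(y_2)\vartheta(y)$ and all the terms $-\Phi_b\CS_b^5w$. The second part of \eqref{eq:Phi} shows that $h$ has the required bounds.
\end{proof}

\subsection{Roots over unstable intervals and proof completion}
Take $J=nI$, $\delta=8^{-j_*}$ and $r=4^{-j_*}$. Then $N_I$ is the number of roots of $F$ in $J$.

\begin{lemma}\label{lem:unstable}
We have $\|N_I-N^{(j_*)}\|_p\ll\eps n$.
\end{lemma}

\begin{proof}
Both quantities vanish if $F$ is constant, so assume it is not. Call $x\in J$ \emph{flat} if $|F(x)|\le\delta$ and $|F'(x)|\le r$. Let $Z(U)$ be the number of roots of $F'$ in $U$.

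Consider an interval without flat points. There $F$ is monotone on each component of $\{|F|\le\delta\}$, and each component away from the endpoints contributes exactly one to both $N_I$ and $N^{(j_*)}$. So the contributions of the interval differ by $O(1)$. An arbitrary interval $U$ contributes $O(1+Z(U))$ to both quantities, by Rolle's theorem and piecewise monotonicity. Hence, if disjoint intervals $U$ cover the flat points,
\begin{equation}\label{eq:cover}
|N_I-N^{(j_*)}|\ll1+\sum_U(1+Z(U)).
\end{equation}
Put $\CB=\{x\in J_0:|F|\le4\delta,\ |F'|\le3r\}$ and
\[
V=\frac1r\int_\CB w_1(X),\qquad V'=1+\#\{k:Q_k>L^2\}.
\]
Lemmas \ref{lem:rep} and \ref{lem:large} give $\|V\|_p\ll\eps n$ and $\|V'\|_p\ll p$. It therefore suffices to bound \eqref{eq:cover} by $O(V+LV'+\eps\sum\xi_i^2)$. We divide the intervals $I_k$ containing a flat point into three classes.

\emph{Class 1: $Z(I_k)>L$.} We take $U=I_k$ and adapt the interpolation argument of \cite{NgZ}. Choose a flat point in $I_k$. Let $m$ be the largest integer such that the closed interval $B$ of length $m/100$ centered there has $Z(B)\ge m$. Then $L\le m\le3n$, since $L\ge200$ and $F'$ has at most $2n$ roots per period. By Vitali's lemma, select disjoint intervals $B$ whose triples cover all intervals of this class. By maximality each triple contains fewer than $3m$ roots of $F'$. So the class contributes $O(\sum m)$, the sum being over the selected intervals.

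If $\sup_B|F^{(m+1)}|\le2^m$, interpolation at the roots of $F'$ gives
\[
\sup_B|F'|\le\frac{(m/100)^m}{m!}\,2^m\le e^{-2m}.
\]
Since $e^{-L}\le\eps$, it follows that $B\cap J_0\subset\CB$. Also $m\ll|B\cap J_0|$, because $|J_0|\ge n/K$. These intervals contribute $O(|\CB|)=O(V+V')$.

For the other intervals we use $\sup_Bg^2\ll\int_B(g^2+g'^2)$ with $g=F^{(m+1)}$. By \eqref{eq:Bessel}, there are $O(4^{-m}\sum\xi_i^2)$ of them for each $m\ge L$. They contribute $O(\eps\sum\xi_i^2)$.

\emph{Class 2: $Z(I_k)\le L$, and either $Q_k>L^2$ or $I_k^*\not\subset J_0$.} With $U=I_k$, this class contributes $O(LV')$.

\emph{Class 3: the remaining intervals.} Here $|F'''|\le L$ and $w_1(X)\gg\br{F''}$ on $I_k^*$. Divide $I_k$ into cells of length $r$, and let $U$ run over the cells containing a flat point $x_0$. Let $a=\br{F''(x_0)}$. For $|x-x_0|\le r/a$ we have $a/2\le\br{F''(x)}\le2a$, hence $|F'(x)|\le3r$ and $|F(x)|\le\delta+3r^2\le4\delta$. This neighborhood contributes $\gg1$ to $V$. The neighborhoods have bounded overlap, so there are $O(V)$ such cells.

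It remains to account for cells with $Z(U)\ge2$. In such a cell $F''$ vanishes somewhere. For $|x-x_0|\le Lr$ we then get successively
\[
|F''(x)|\le2L^2r,\qquad|F'(x)|\le r+2L^3r^2\le2r,\qquad|F(x)|\le\delta+2Lr^2\le2\delta,
\]
provided $\eps_0$ is small. Thus $I_k^*$ contributes $\gg L\ge Z(I_k)$ to $V$. So the whole class contributes $O(V)$.
\end{proof}

Lemmas \ref{lem:scales} and \ref{lem:unstable} give $\|N_I-\int h(X)\|_p\ll\eps n=\sqrt{pn}$. Markov's inequality and Lemma \ref{lem:smooth} now yield \eqref{eq:goal}. This proves Theorem \ref{thm:gen}. \qed

\section{Elliptic and Weyl polynomials: proof of Theorem \ref{thm:EW}}

\subsection{Properties of the two models}
In the Elliptic model we replace $x$ by $x/\sqrt n$. Both models then read $P(z)=\sum_{j=0}^n\xi_jc_jz^j$, where $c_j^2$ is the $j$-th Taylor coefficient of
\[
\CK(w)=e^w\quad\text{(Weyl)},\qquad\CK(w)=(1+w/n)^n\quad\text{(Elliptic)}.
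\]
Deterministic signs in front of the $\xi_j$ play no role below. Splitting $I$ and using $x\mapsto-x$, we may thus assume that $I\subset[0,\infty)$. In the Elliptic model the map $x\mapsto n/x$ reverses the coefficients, so there we may assume that $I\subset[0,\sqrt n]$.

For $x\ge0$, the weights $\pi_j(x)=c_j^2x^{2j}/\CK(x^2)$ form a Poisson or binomial law. Its mean is $y(x)^2$, where $y(x)=x$ or $y(x)=x/\sqrt{1+x^2/n}$. We have $0<y'\le1$, and $y'\ge1/3$ on $[0,\sqrt n]$. The Chernoff bound gives
\begin{equation}\label{eq:Chernoff}
\sum_{j:\,|\sqrt j-y(x)|\ge u}\pi_j(x)\le2e^{-u^2}.
\end{equation}

Let $M=\lfloor\sqrt n\rfloor$, and let $k,b$ denote integers in $[0,M]$. Partition $\{0,\dots,n\}$ into blocks $\CJ_b=\{j:y(b)\le\sqrt j<y(b+1)\}$, omitting the upper constraint when $b=M$. Put
\[
P_{k,b}(z)=\frac{\sqrt{\CK(k^2)}}{\CK(kz)}\sum_{j\in\CJ_b}\xi_jc_jz^j,\qquad
P_k=\sum_bP_{k,b},\qquad P_k^\ell=\sum_{|b-k|\le\ell}P_{k,b}.
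\]
In the disc $|z-k|\le\sqrt n/2$ these functions are analytic, and $P_k$ has the same roots as $P$. In this disc the coefficient of $\xi_j$ has modulus $\theta\sqrt{\pi_j(|z|)}$, where $1\le\theta\le e^{2|z-k|^2}$. Indeed, $\theta=e^{|z-k|^2/2}$ in the Weyl model, while in the Elliptic model
\[
\theta=\Big(1+\frac{|z-k|^2}{n|1+kz/n|^2}\Big)^{n/2},\qquad|1+kz/n|\ge\frac12.
\]
For $j\in\CJ_b$ we have $|\sqrt j-y(|z|)|\ge(|k-b|-1)/3-|z-k|$. Hence, by \eqref{eq:Chernoff},
\[
\E|P_{k,b}(z)|^2\ll\exp\big(6|z-k|^2-(k-b)^2/18\big).
\]
Define independent random variables
\[
W_b=\max_k\sup_{|z-k|\le\sqrt n/4}|P_{k,b}(z)|\,e^{(k-b)^2/50-4|z-k|^2},
\]
and put $R_b=10\sqrt{\log^+W_b}$. The mean value inequality on unit discs gives
\[
W_b^2\ll\sum_ke^{(k-b)^2/25}\int_{|z-k|\le\sqrt n/2}|P_{k,b}(z)|^2e^{-7|z-k|^2}\,dA(z).
\]
Therefore $\E W_b^2\ll1$ and $\E e^{R_b^2/50}\ll1$.

From now on $\ell$ is an integer with $\ell\ge\ell_0$, a large constant, and $u_\ell=e^{-\ell^2/500}$. Call $k$ \emph{$\ell$-shielded} if $R_b\le\max(\ell,|k-b|)$ for all $b$. This fails with probability $O(e^{-c\ell^2})$. When it holds, for $|z-k|\le\sqrt n/4$ we have
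\begin{equation}\label{eq:shield}
|P_k(z)|\ll e^{4|z-k|^2+\ell^2/100},\qquad|P_k(z)-P_k^\ell(z)|\ll e^{4|z-k|^2-\ell^2/100}.
\end{equation}

\begin{lemma}\label{lem:small}
Let $\ell\le k\le x\le\min(k+1,\sqrt n)$ and $u_\ell\le u\le1$. Then $\P(|P_k^\ell(x)|\le u)\ll u^c$. If $u\ge e^{-\sqrt k}$, the probability is $O(u)$.
\end{lemma}

\begin{proof}
Let $\lambda=y(x)^2$, so that $k^2/2\le\lambda\ll k^2$. We use only the indices with $\sqrt\lambda-\ell/10\le\sqrt j\le\sqrt\lambda$. All of them occur in $P_k^\ell(x)$, with coefficients $a_j=\theta\sqrt{\pi_j(x)}$, where $\theta\asymp1$. According to the model,
\[
\frac{a_{j-1}^2}{a_j^2}=\frac j\lambda\qquad\text{or}\qquad\frac{a_{j-1}^2}{a_j^2}=\frac j\lambda\cdot\frac{n-\lambda}{n-j+1}\quad\text{with }\lambda\le\frac n2.
\]
This ratio lies in $[1/4,1]$ and equals $1-O((\lambda-j+1)/\lambda)$. By Stirling's formula, $a_j\asymp k^{-1/2}$ for $\lambda-k\le j\le\lambda$. By \eqref{eq:Chernoff}, the smallest $a_j$ is at most $e^{-\ell^2/400}$, which is much smaller than $u_\ell$.

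If $u<e^{-\sqrt k}$, Lemma \ref{lem:lac} applies with $m\gg\log(1/u)$ and gives the claim.

Let $u\ge e^{-\sqrt k}$, and let $\varphi$ be the characteristic function of $P_k^\ell(x)$. Fix $s_0>0$ with $|\E e^{is\xi}|\le e^{-s^2/4}$ for $|s|\le s_0$. If $|s|\max a_j\le s_0$, then $|\varphi(s)|\le e^{-cs^2}$. For larger $|s|\le1/u$, the sequence $a_j|s|$ crosses the whole of $[s_0/2,s_0]$. During the crossing $\sqrt\lambda-\sqrt j\ll k^{1/4}$ by \eqref{eq:Chernoff}, so consecutive ratios are $1-O(k^{-3/4})$. Hence $\gg k^{3/4}$ terms lie in $[s_0/2,s_0]$, and $|\varphi(s)|\le\exp(-ck^{3/4})$. Esseen's inequality now gives
\[
\P(|P_k^\ell(x)|\le u)\ll u\int_{|s|\le1/u}|\varphi(s)|\,ds\ll u.\qedhere
\]
\end{proof}

\subsection{Overcrowding}
Call $[k-\ell,k+\ell]$ \emph{crowded} if it contains more than $400\ell^2$ roots of $P$.

\begin{proposition}\label{prop:crowd}
The interval $[k-\ell,k+\ell]$ is crowded with probability $O(e^{-c\ell^2})$. Moreover, let $\ell_*\ge\ell_0$, and let $\Xi$ be the number of roots in the union of all crowded intervals with $\ell\ge\ell_*$. Then $\|\Xi\|_p\ll Me^{-c\ell_*^2}+p$ for all $p\ge1$.
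\end{proposition}

\begin{proof}
Call $(k,\ell)$ a \emph{defect} if $R_k>\ell$, or if $\ell\le k$ and $|P_k^\ell(k)|\le u_\ell$. This event depends only on the blocks with $|b-k|\le\ell$. By Lemma \ref{lem:small} it has probability $O(e^{-c\ell^2})$.

Suppose that $[k-\ell,k+\ell]$ is crowded. Then $\ell\le\sqrt n/20$, and the interval lies within distance $2\ell$ of $k_1=\max(k,\ell)$. If $k_1$ is $\ell$-shielded, Jensen's formula in the disc of radius $4\ell$ around $k_1$ and \eqref{eq:shield} give
\[
|P_{k_1}^\ell(k_1)|\ll2^{-400\ell^2}e^{65\ell^2}+e^{-\ell^2/100},
\]
so $(k_1,\ell)$ is a defect. This proves the first claim. If $k_1$ is not $\ell$-shielded, then $(b,\max(\ell,|k_1-b|))$ is a defect for some $b$. In either case there is a defect $(k',\ell')$ with
\begin{equation}\label{eq:defect}
\ell'\ge\ell,\qquad[k-\ell,k+\ell]\subset[k'-3\ell',k'+3\ell'].
\end{equation}

Consider the finitely many intervals $[k-3\ell,k+3\ell]$ attached to defects with $\ell\ge\ell_*$, and keep those which are maximal under inclusion. By \eqref{eq:defect} they cover all roots counted by $\Xi$. Again by \eqref{eq:defect}, none of them is crowded. A minimal subfamily with the same union splits into two families of disjoint intervals. Hence
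\[
\Xi\le7200\max\sum_i\ell_i^2,
\]
where the maximum is over families of defects $(k_i,\ell_i)$ with $\ell_i\ge\ell_*$ and with disjoint intervals $[k_i-\ell_i,k_i+\ell_i]$. For a prescribed family the defect events are independent. Bounding the maximum by a sum, we obtain for small $c'>0$
\[
\E e^{c'\Xi}\le\prod_k\prod_{\ell\ge\ell_*}\big(1+Ce^{-c\ell^2/2}\big)\le\exp\big(CMe^{-c\ell_*^2/2}\big).\qedhere
\]
\end{proof}

\subsection{Roots of Weyl polynomials beyond the edge}

\begin{proposition}\label{prop:outer}
In the Weyl model, for integers $n^{1/4}\le t\le n$ we have $\P(N_{[\sqrt n+7\sqrt t,\infty)}>2t)\ll e^{-ct}$.
\end{proposition}

\begin{proof}
Let $\eta=\sqrt{t/n}$ and substitute $x=\sqrt n\,e^v$. The roots in question become roots in $[2\eta,\infty)$ of
\[
Q(v)=\sum_{j=0}^n\xi_{n-j}d_je^{-jv},\qquad d_j^2=\prod_{i<j}(1-i/n).
\]

We first remove the large coefficients. Let $\CB=\{j:|\xi_{n-j}|>e^{\sqrt t}\}$. By Chebyshev's inequality,
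\[
\P(|\CB|>\sqrt t)\le\big((n+1)e^{-2\sqrt t}\big)^{\sqrt t}\le e^{-t}.
\]
Condition on $\CB$, with $|\CB|\le\sqrt t$. The other coefficients remain independent, and they satisfy the hypothesis of Lemma \ref{lem:lac} uniformly for large $n$. Put
\[
\tilde Q=\prod_{i\in\CB}\Big(\frac d{dv}+i\Big)Q=\sum_{j\notin\CB}\pm\,\xi_{n-j}d_jm_je^{-jv},\qquad m_j=\prod_{i\in\CB}\max(1,|i-j|).
\]
Suppose that $Q$ has more than $2t$ roots in $[2\eta,\infty)$. Then $\tilde Q\not\equiv0$ by Descartes' rule, and $\tilde Q$ has at least $t$ roots there by Rolle's theorem. The moduli of the coefficients of $\tilde Q$ sum to at most $T=\exp(C\sqrt t\log n)$.

Consider the $O(\log n)$ points $v_i=2^{-i}\ge\eta$, $i\ge0$. Let $s_i$ be the minimum of $t$ and the number of roots of $\tilde Q$ in $[v_i,2v_i]$, where for $i=0$ we use $[1,\infty)$ instead. Then $\sum s_i\ge t$ and
\[
|\tilde Q(v_i)|\le Te^{-s_i}.
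\]
For $i\ge1$ the latter follows by dividing out the Blaschke factors of the right half-plane, each of which has modulus at most $1/3$ at $v_i$. For $i=0$ we use the unit disc in the variable $e^{-v}$, where each factor has modulus at most $1/e$. Let $L_i$ be the part of the sum $\tilde Q(v_i)$ with $j\le s_i/v_i$. If $s_i\ge t^{3/4}$, then
\begin{equation}\label{eq:Li}
|L_i|\le2Te^{-s_i}\le e^{-s_i/2}.
\end{equation}

Discard the indices with $s_i<t^{3/4}$. Among those with a given value of $g=\lfloor\log_2(s_i/v_i)\rfloor$ keep only the smallest, which loses at most a factor $4$ in $\sum s_i$. Then keep the best residue class of $g$ modulo $4$. The surviving indices satisfy $\sum s_i\ge t/32$, and their values $s_i/v_i$ differ pairwise by factors larger than $8$. There are $\exp(O(\log^2n))$ possible lists of pairs $(i,s_i)$. So it suffices to show that, for one fixed list, all of \eqref{eq:Li} hold with probability $O(e^{-ct})$.

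Expose the $L_i$ in increasing order of $s_i/v_i$. The indices $j\in E_i=[s_i/(8v_i),s_i/(4v_i)]$ do not occur in the earlier sums. For $j\le s_i/(4v_i)$ we have $j/n\le\eta/4\le v_i/4$, so $\log(d_je^{-jv_i})$ decreases at each step by an amount in $[v_i,2v_i]$. Across $E_i$ it therefore stays at least $-s_i/2$ and drops by $\gg s_i$, in steps of size at most $2$. The sequence $\log m_j$ is nonnegative and has total variation $O(\sqrt t\log n)=o(s_i)$. Hence $\lfloor\log(d_jm_je^{-jv_i})\rfloor$ takes $\gg s_i$ values on $E_i\setminus\CB$. By Lemma \ref{lem:lac}, the conditional probability of \eqref{eq:Li} is at most $e^{-cs_i}$. Multiplying these bounds completes the proof.
\end{proof}

\subsection{Stable intervals and proof completion}
We verify \eqref{eq:goal}. Let $p\ge2$, $t=\lceil\sqrt{pM}+p\rceil$ and $m=\lceil\sqrt t\rceil$. Then $t\ge n^{1/4}$, and we may assume $t\le n$ because $N_I\le n$. Set
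\[
\ell_*=\ell_0+\Big\lceil C\sqrt{\log^+(M/p)}\Big\rceil,
\]
with $C$ so large that all terms $Me^{-c\ell_*^2}$ below are $O(p)$. In particular $\|\Xi\|_p\ll p$.

Let $I_k=[k,k+1)$ and $S=\{k:m\le k<M,\ I_k\subset I\}$. The part of $I\cap[0,\sqrt n+7\sqrt t]$ outside $\bigcup_{k\in S}I_k$ is covered by four intervals $[k-8m,k+8m]$, so it contains $O(t)+\Xi$ roots. By Proposition \ref{prop:outer} and Markov's inequality, it remains to find a number $y_p$ with
\begin{equation}\label{eq:bulk}
\Big\|\sum_{k\in S}N_{I_k}-y_p\Big\|_p\ll t.
\end{equation}
If $p\ge M$, the sum is at most $400\ell_0^2M+\Xi$ and we take $y_p=0$. So assume $p<M$.

Let $k\in S$ and $\ell_0\le\ell\le\ell_*$, and write $g=P_k^\ell$ and $u=u_\ell$. As $k\ge n^{1/8}$ and $\ell\ll\sqrt{\log n}$, the linear bound of Lemma \ref{lem:small} is available. In the spirit of \cite{NS}, call $k$ \emph{$\ell$-stable} if $|g|>u$ at $k$ and $k+1$, and $\max(|g|,|g'|)>u$ on $[k,k+1]$.

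From $\E W_b^2\ll1$ and Cauchy's estimate we get $\E\sup_{I_k}|g''|^2\ll1$. So $|g''|\le u^{-1/10}$ on $I_k$, except with probability $O(u^{1/5})$. In that case, a point with $|g|,|g'|\le u$ forces $|g|\le3u^{9/10}$ at a point of a fixed grid of mesh $\sqrt u$. By Lemma \ref{lem:small} and a union bound,
\[
\P(k\text{ is not }\ell\text{-stable})\ll u^{1/5}+u^{2/5}+u\ll e^{-c\ell^2}.
\]
Suppose that $k$ is $\ell$-stable and $\ell$-shielded. By \eqref{eq:shield} and Cauchy's estimate, $P_k-g$ and its derivative are smaller than $u$ in modulus on $[k,k+1]$. No convex combination of $g$ and $P_k$ then has a multiple root there or a root at an endpoint. Hence $g$ has exactly $N_{I_k}$ roots in $I_k$.

Let $Z_k^\ell$ be the minimum of $400\ell^2$ and the number of roots of $P_k^\ell$ in $I_k$, and put $Z_k^{\ell_0-1}=0$. By the above and Proposition \ref{prop:crowd}, $\P(Z_k^\ell\ne N_{I_k})\ll e^{-c\ell^2}$. Thus $Z_k^\ell-Z_k^{\ell-1}$ is $O(\ell^2)$, is nonzero with probability $O(e^{-c\ell^2})$, and depends only on the blocks with $|b-k|\le\ell$. Applying \eqref{eq:Bern} for each $\ell$, we obtain
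\begin{equation}\label{eq:main}
\Big\|\sum_{k\in S}(Z_k^{\ell_*}-\E Z_k^{\ell_*})\Big\|_p\ll\sum_{\ell\le\ell_*}\ell^3\big(\sqrt{pM}\,e^{-c\ell^2}+p\big)\ll\sqrt{pM}+p\ell_*^4.
\end{equation}

Finally, let $B_1$ and $B_2$ count the $k\in S$ which are not $\ell_*$-stable and not $\ell_*$-shielded, respectively. By \eqref{eq:Bern}, $\|B_1\|_p\ll\ell_*p$. Also $B_2\le\sum_b3R_b\1_{R_b>\ell_*}$, so independence gives $\E e^{B_2}\le\exp(CMe^{-c\ell_*^2})$ and $\|B_2\|_p\ll p$. Therefore
\begin{equation}\label{eq:err}
\Big\|\sum_{k\in S}|N_{I_k}-Z_k^{\ell_*}|\Big\|_p\le\big\|\Xi+400\ell_*^2(B_1+B_2)\big\|_p\ll p\ell_*^3.
\end{equation}
Since $\ell_*^4\ll\sqrt{M/p}$, the bounds \eqref{eq:main} and \eqref{eq:err} imply \eqref{eq:bulk}. This proves Theorem \ref{thm:EW}. \qed

\section{Proof of Theorem \ref{thm:lower}}

Normalize the vector of basis functions to unit length, and parametrize the resulting spherical curve by arclength as $\gamma(s)$, $0\le s\le\Lambda$. The Edelman--Kostlan formula \cite{EK} states that $\E N=\Lambda/\pi$, and here $\Lambda\asymp M$. We first find a symmetric matrix $A$ with
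\begin{equation}\label{eq:A}
\|A\|_{\rm op}\ll1,\qquad\|A\|_{\rm HS}^2\ll M,\qquad|D|\gg M,\quad\text{where }D=\int_0^\Lambda(A\gamma'\cdot\gamma'-A\gamma\cdot\gamma)\,ds.
\end{equation}

In the orthogonal model, let $A$ be the coordinate projection onto the degrees above $n/2$. If $\omega$ is the equilibrium density of the support, then by \cite[Section 3]{LP}, uniformly on $[a,b]$,
\[
\sum_{j\le n}p_j^2\sim\frac{n\omega}{\mu'},\qquad\sum_{j\le n}p_jp_j'=o(n^2),\qquad\sum_{j\le n}p_j'^2\sim\frac{\pi^2n^3\omega^3}{3\mu'}.
\]
So the integrand in \eqref{eq:A} tends to $7/8-1/2$. The same choice works in the trigonometric model, by direct computation.

In the other two models put $\varrho(s,s')=\gamma(s)\cdot\gamma(s')$ and $A=\int_S\gamma\otimes\gamma\,ds$, for an arc $S$. In the Elliptic model $\Lambda=\pi\sqrt n$ and $\varrho=\cos^n((s-s')/\sqrt n)$, and we let $S$ be the whole curve. In the Weyl model we let $S$ correspond to $0\le x\le\sqrt n/4$. For $|x'|\le3\sqrt n/4$, arclength and $\varrho$ agree with $dx'$ and $e^{-(x-x')^2/2}$ up to exponentially small errors, derivatives included. For larger $|x'|$, both $\varrho$ and $\partial_{s'}\varrho$ are exponentially small, because $\gamma(s)$ is concentrated on $j\le n/4$ while $\gamma(s')$ and $\gamma'(s')$ are concentrated on $j>n/4$. In both models Schur's test gives $\|A\|_{\rm op}\ll1$. Also $A\ge0$, $\operatorname{tr}A=|S|\asymp M$, and
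\[
D=\int_S\int_0^\Lambda\big((\partial_{s'}\varrho)^2-\varrho^2\big)\,ds'\,ds\sim|S|\int_\R(u^2-1)e^{-u^2}du=-\frac{\sqrt\pi}2|S|.
\]
This proves \eqref{eq:A}.

Let $2\le p\le cM$, $\eps=\pm\sqrt{p/M}$ and $B=\mathrm{Id}+\eps A$. Let $f$ be the density of the gaussian law with covariance $B^2$ with respect to the standard one. By the Edelman--Kostlan formula again,
\[
\pi\,\E(fN)=\int_0^\Lambda\frac{|B\gamma\wedge B\gamma'|}{|B\gamma|^2}\,ds=\Lambda+\eps D+O(\eps^2M).
\]
Moreover $\E f^2=\det(\mathrm{Id}-(B^2-\mathrm{Id})^2)^{-1/2}\le e^{Cp}$, so that $\|f\|_{p/(p-1)}\le\|f\|_2^{2/p}\ll1$.

Let $Y$ be the positive or the negative part of $N-\E N$. For the appropriate sign of $\eps$, H\"older's inequality gives $\|Y\|_p\gg\E(fY)\gg\sqrt{pM}$. On the other hand, Theorems \ref{thm:O} and \ref{thm:EW} give $\|Y\|_{2p}\ll\sqrt{pM}$. The Paley--Zygmund inequality applied to $Y^p$ yields $\P(Y\ge c\sqrt{pM})\ge e^{-Cp}$. Choosing $p$ to be a suitable multiple of $t^2/M$ completes the proof. \qed

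\end{document}
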